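\documentclass[oneside,reqno,a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\O{\Omega}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Id{\mathbb{I}}
\def\D{\mathcal{D}}
\def\C{\mathcal{C}}
\def\one{\mathbf{1}}
\def\p{\partial}
\def\g{\nabla}
\def\div{\operatorname{div}}
\def\dist{\operatorname{dist}}
\def\cof{\operatorname{cof}}

\begin{document}

\title[Blowup without isolated mass groups]{On blowup of classical solutions to the compressible Navier-Stokes equations without isolated mass groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xin and Yan proved that a classical solution of the full compressible Navier-Stokes equations without heat conduction cannot be global if some mass is initially surrounded by a layer of vacuum. We show that in two dimensions no such geometry is needed. For non-trivial data, any vacuum set of positive measure excludes global classical solutions. This holds on the torus, in the plane with positive pressure at infinity, and in bounded domains, apart from discs and annuli with frictionless walls, where it is false. No smallness, symmetry or entropy bound is assumed. In higher dimensions, we obtain the same conclusion for axisymmetric flows in bounded domains of $\R^3$, and for all flows whose pressure does not grow too fast in $L^{d/2}$. We also show that, in every dimension, the vacuum layer of Xin and Yan can be replaced by a vacuum hypersurface.
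\end{abstract}

\maketitle

\section{Introduction}
A viscous ideal gas which does not conduct heat is described by the system
\begin{equation}\label{ns}
\left\{\begin{aligned}
&\p_t\rho+\div(\rho u)=0,\\
&\p_t(\rho u)+\div(\rho u\otimes u)+\g p=\div S,\qquad (x,t)\in\O\times\R_+,\\
&\p_t(\rho E)+\div(\rho Eu+pu)=\div(Su),
\end{aligned}\right.
\end{equation}
with initial data
\begin{equation}\label{init}
(\rho,u,e)|_{t=0}=(\rho_0,u_0,e_0),\qquad \rho_0\ge0,\quad e_0\ge0 .
\end{equation}
The gas fills a smooth domain $\O\subseteq\R^d$ or the torus $\T^d=\R^d/\mathbb Z^d$, with $d\ge2$. Its density, velocity and specific internal energy are $\rho$, $u$ and $e$, and $E=\frac12|u|^2+e$. The pressure and the viscous stress are
\[
p=(\gamma-1)\rho e,\qquad S=2\mu Du+\lambda(\div u)\Id,\qquad Du=\tfrac12(\g u+\g u^t).
\]
Throughout, the coefficients are constants with
\begin{equation}\label{coef}
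\gamma>1,\qquad \mu>0,\qquad \beta:=\lambda+\frac2d\mu>0 .
\end{equation}

Vacuum is an obstruction to global regularity for (\ref{ns}). Xin \cite{X} showed that there is no non-trivial solution in $C^1([0,\infty);H^m(\R^d))$, $m$ large, with compactly supported density. Versions with heat conduction, or with decay in place of compact support, were obtained in \cite{CJ,R,JWX}. Xin and Yan found that the obstruction is local. They say that $\rho_0$ has an \emph{isolated mass group} if there are bounded open sets $V\subset\subset U$, with $U$ connected, such that $\rho_0=0$ in $U\setminus V$ and $\rho_0\not\equiv0$ in $V$.

\begin{theorem}[Xin and Yan \cite{XY}]\label{xy}
Let $\O=\R^d$ or $\T^d$. If $\rho_0$ has an isolated mass group, with positive energy in the frame of its centre of mass, then (\ref{ns})--(\ref{init}) has no global classical solution.
\end{theorem}

They also treated domains whose boundary is far enough from the mass group. Bian and Li \cite{BL} allowed a compactly supported density to touch the boundary of a half space or of the exterior of a ball. For certain compactly supported data there is not even a local solution in $H^m$. This was proved by Li, Wang and Xin \cite{LWX} in one dimension, and recently by Du, Li and L\"u \cite{DLL} in dimensions two and three. The imploding barotropic flows of Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS} are of a different nature, since they arise from particular data with positive density.

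In all of these results on vacuum, it is the vacuum that surrounds the gas. The blowup proofs compare a lower bound for a moment of the density with the room available to the gas. They say nothing about the opposite configuration, a bubble of vacuum inside the gas. Blowup caused by such a bubble is known for radially symmetric magnetohydrodynamic flows \cite{HXY,GH}, but there it is driven by a magnetic field trapped in the vacuum. This leaves two questions. Does the vacuum have to isolate anything? If it does isolate some mass, must it have positive thickness?

We answer the first question in two dimensions: a vacuum set of positive measure is enough, whatever its shape, and even if it has no interior point. In higher dimensions we give a partial answer. The answer to the second question is negative in every dimension.

Section \ref{notion} contains the definitions, the main theorems and an outline of the method. Vacuum sets of positive measure are treated in section \ref{proof}, and those of measure zero in section \ref{proof2}.

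\section{Notations and main theorems}\label{notion}

\begin{definition}[Classical solutions]
A classical solution on $[0,T)$ is a triple $(\rho,u,e)\in C^1(\overline\O\times[0,T))$, with $\g^2u$ continuous, which satisfies (\ref{ns}) and (\ref{init}) pointwise. It is global if $T=\infty$. The initial data are called \emph{trivial} if $p_0\equiv0$ and $Du_0\equiv0$.
\end{definition}

We shall consider the following three problems.
\begin{itemize}
\item[(P)] \emph{The periodic problem.} Here $\O=\T^d$.
\item[(B)] \emph{The initial-boundary value problem.} Here $\O$ is bounded, smooth and connected. On $\p\O$, either $u=0$, or
\[
u\cdot n=0,\qquad (Sn+\sigma u)_{\rm tan}=0
\]
with a constant $\sigma\ge0$. If $\sigma=0$, we require that no non-zero rigid field $Ax+b$, $A^t=-A$, is tangent to $\p\O$. For $d=2$ this excludes only discs and concentric annuli.
\item[(C)] \emph{The Cauchy problem with far field pressure $\bar p>0$.} Here $\O=\R^d$ and, for every $T'<T$,
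\[
\rho,\ u,\ \g u\in L^\infty(\R^d\times(0,T')),\qquad u,\ \g u,\ p-\bar p\in L^\infty(0,T';L^2(\R^d)).
\]
\end{itemize}
No bound in (C) is assumed to be uniform in $T'$. We put $L=2\bar p$ in case (C), and $\bar p=0$, $L=1$ in cases (P) and (B). The vacuum set at time $t$ is
\[
Z_t=\{x\in\O:\ \rho(x,t)=0\},
\]
and $|Z_t|$ is its Lebesgue measure.

The main result is the following.

\begin{theorem}\label{main}
Let $d=2$, and consider any of the problems (P), (B), (C). If the initial data are not trivial and $|Z_0|>0$, then there is no global classical solution.
\end{theorem}

In higher dimensions we have:

\begin{theorem}\label{main2}
Let $d\ge3$. Assume that the initial data are not trivial and $|Z_0|>0$.
\begin{itemize}
\item[(i)] None of the problems (P), (B), (C) has a global classical solution with
\[
\liminf_{T\to\infty}\ \frac1{T^{2-1/\gamma}}\int_0^T\|p\,\one_{\{p>L\}}\|_{L^{d/2}(\O)}\,dt<\infty .
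\]
\item[(ii)] If $d=3$ and $\O$ is axisymmetric, then (B) has no global axisymmetric classical solution. Swirl is allowed, and $\O$ may meet the axis.
\end{itemize}
\end{theorem}

The last two theorems allow $|Z_0|=0$.

\begin{theorem}\label{main3}
Let $d\ge2$. Let $\O$ be $\R^d$, with no condition at infinity, or any smooth domain with $u\cdot n=0$ on $\p\O$. Let $V\subset\subset\O$ be a bounded open set such that any two points of $\p V$ are joined by a path in $Z_0$ of length at most $\ell$. Assume that
\[
m=\int_V\rho_0\,dx>0,\qquad e_V=\int_V\rho_0\Big(\frac12|u_0-\bar u|^2+e_0\Big)dx>0,
\]
where $\bar u=m^{-1}\int_V\rho_0u_0\,dx$. If a classical solution exists on $[0,T)$, then $T<\infty$ and
\begin{equation}\label{life}
\min(2,d(\gamma-1))\,e_VT^2+2\Big(\int_V\rho_0(u_0-\bar u)\cdot x\,dx-d\beta|B_\ell|\Big)T\le m\ell^2 .
\end{equation}
\end{theorem}

\begin{theorem}\label{main4}
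Let $d=2$, and consider (P) or (C) with non-trivial data. Suppose that there is an embedded $C^1$ arc $\Gamma$ such that $\rho_0(x)=o(|x-x_0|^2)$ as $x\to x_0$, for each $x_0\in\Gamma$. Then there is no global classical solution.
\end{theorem}

\begin{remark}
The restrictions on the data, the domain and the far field velocity in Theorem \ref{main} are needed. For trivial data, $u_0$ is constant, and it is zero in case (B). Then $(\rho_0,u_0,e_0)(x-tu_0)$ is a global solution. Next, fix $r_0>0$, write $w=|x|^2-r_0^2$, and set
\[
u=(-x_2,x_1),\qquad e=\frac{w^4}{6(\gamma-1)},\qquad \rho=6w^{-4}\exp(-w^{-3})\one_{\{w>0\}} .
\]
Then $p=\exp(-w^{-3})\one_{\{w>0\}}$, $\g p=\rho x$ and $S=0$. So this is a smooth steady solution with a vacuum disc. It satisfies the slip condition with $\sigma=0$ in every disc or annulus centred at the origin. In $\R^2$ it has finite mass and finite kinetic energy, and it meets all the conditions of (C) except those on $u$ and $\g u$.
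\end{remark}

\begin{remark}
Theorem \ref{main3} applies when $\rho_0$ vanishes only on the connected boundary of a Lipschitz domain $V$. It imposes no lower bound on the distance from $V$ to $\p\O$, and it covers $\T^d$ by periodic extension. It also contains Theorem \ref{xy}. Indeed, given an isolated mass group, take a smooth connected domain between $\overline V$ and $U$ and fill in its holes. The boundary of the resulting domain is a compact connected hypersurface in $Z_0$.
\end{remark}

\begin{remark}
As in \cite{X,XY,BL}, blowup means that no global classical solution exists. We do not assert that a local one exists.
\end{remark}

Let us describe the proof of Theorem \ref{main}. As observed in \cite{X}, $Du=0$ in vacuum. Hence the vacuum keeps its volume, while its pressure is zero. We show that the pressure of a global solution must nevertheless become nearly constant in space, in a time-averaged sense, and that this constant is positive.

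The only available dissipation is the production of $p^{1/\gamma}$, which is one of the generalized entropies of Harten \cite{H}. It controls $|Du|^2$ with the degenerate weight $p^{1/\gamma-1}$. We combine it with the pointwise bound $\rho\le C(1+tp)^{1/\gamma}$, which holds because compression heats the gas. In two dimensions these two facts are just enough to control the convective term, for every $\gamma>1$, by the Hardy-Littlewood-Sobolev inequality.

There is no integrability to spare at this step. The usual test function $\g\Delta^{-1}\one_{Z_t}$, in the spirit of Lions \cite{Li}, need not be Lipschitz and loses a logarithm. We therefore change coordinates. On a long and late time interval, we construct a map with gradient close to the identity which follows all particles outside a small set. This step builds on the maximal function estimate for flows of Crippa and De Lellis \cite{CD}. In the new coordinates most of the vacuum is at rest. We can then average the momentum equation in time first, and use a weak type $(1,1)$ inequality afterwards.

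\section{Proof of Theorem \ref{main} and Theorem \ref{main2}}\label{proof}

In this section $(\rho,u,e)$ is a global classical solution of (P), (B) or (C) with non-trivial data, and $d\ge2$. The constants $c,C>0$ do not depend on time. We write
\[
a=\frac1\gamma\in(0,1),\qquad q=\frac2{2-a}\in(1,2),\qquad \|f\|_{L^r+L^2}=\inf_{f=f_1+f_2}\big(\|f_1\|_{L^r}+\|f_2\|_{L^2}\big).
\]
In case (P), functions are regarded as periodic functions on $\R^d$, and norms and measures are taken over one period. In case (B), we extend $u(\cdot,t)$ to $\R^d$, with support in a fixed ball, by a fixed linear operator which is bounded on $C^1$ and on $W^{1,r}$, $1<r\le2$.

We use the following classical facts \cite{St}. The maximal operator and the operators $\p_i\p_j\Delta^{-1}$ are bounded on $L^r$ for $1<r<\infty$, and the latter are of weak type $(1,1)$. Convolution with $|x|^{1-d}$ maps $L^r(\R^d)$ to $L^s(\R^d)$ if $r>1$ and $\frac1s=\frac1r-\frac1d>0$ (the Hardy-Littlewood-Sobolev inequality).

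Let $X(\alpha,t)$ be the particle path from $\alpha$, and let $J=\det\g_\alpha X$. A dot denotes the derivative along particle paths. Set
\[
Q=S:\g u=2\mu\Big|Du-\frac{\div u}d\,\Id\Big|^2+\beta(\div u)^2\ge c|Du|^2 .
\]

\begin{lemma}\label{path}
We have $p\ge0$, and for $t>0$ we have $Du=0$ wherever $p=0$. Moreover $Z_t=X(Z_0,t)$, $|Z_t|=|Z_0|$, and
\begin{equation}\label{rho}
\sqrt\rho\le C(1+t)^{a/2}\big(1+p^{a/2}\one_{\{p>L\}}\big).
\end{equation}
\end{lemma}

\begin{proof}
The system (\ref{ns}) gives $\dot J=J\div u$, $\rho J=\rho_0$ and $\dot p+\gamma p\div u=(\gamma-1)Q$. Thus $Z_t=X(Z_0,t)$ and
\begin{equation}\label{pJ}
\frac d{dt}(pJ^\gamma)=(\gamma-1)QJ^\gamma\ge0 .
\end{equation}
Hence $p\ge0$. If $p$ vanishes on a particle at time $t>0$, then it vanishes on that particle throughout $[0,t]$, and so does $Q$. In particular $J=1$ for $\alpha\in Z_0$, so that $|Z_t|=|Z_0|$.

Since $Q\ge\beta(\dot J/J)^2$, (\ref{pJ}) implies
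\[
\Big(\frac d{dt}J^{\gamma/2}\Big)^2\le c_0\frac d{dt}(pJ^\gamma),\qquad c_0=\frac{\gamma^2}{4(\gamma-1)\beta}.
\]
By the Cauchy-Schwarz inequality, $|J^{\gamma/2}-1|^2\le c_0t\,pJ^\gamma$. Division by $J^\gamma$ gives $J^{-\gamma/2}\le1+\sqrt{c_0tp}$. Therefore $\rho\le\|\rho_0\|_{L^\infty}(1+\sqrt{c_0tp})^{2a}$, which implies (\ref{rho}).
\end{proof}

Define
\[
\D(t)=\int_{\{p>0\}}p^{a-1}Q\,dx+\sigma\int_{\p\O}|u|^2ds,
\]
where the boundary term is present only for the slip condition.

\begin{lemma}\label{ent}
It holds that
\begin{equation}\label{bounds}
\sup_{t\ge0}\Big(\int_\O\rho|u|^2dx+\int_{\{p>L\}}p\,dx+\|p-\bar p\|_{L^1+L^2}\Big)+\int_0^\infty\D\,dt\le C .
\end{equation}
In cases (P) and (B), also
\begin{equation}\label{low}
\int_\O p^a\,dx\ge c\quad\text{and}\quad\int_\O p\,dx\ge c\qquad\text{for }t\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
On each particle, $Jp^a=(pJ^\gamma)^a$ is continuous and nondecreasing in $t$, and it is $C^1$ once it is positive. So it is absolutely continuous, and by (\ref{pJ}) its derivative is $(1-a)Jp^{a-1}Q\one_{\{p>0\}}$. Consequently
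\begin{equation}\label{pa}
\p_tp^a+\div(p^au)=(1-a)p^{a-1}Q\one_{\{p>0\}}
\end{equation}
in the sense of distributions.

In cases (P) and (B), we integrate the derivative of $Jp^a$ over all particles, and the energy equation over $\O$. This gives
\begin{gather*}
\int_\O p^adx=\int_\O p_0^adx+(1-a)\int_0^t\!\!\int_{\{p>0\}}p^{a-1}Q\,dxd\tau,\\
\int_\O\rho E\,dx+\sigma\int_0^t\!\!\int_{\p\O}|u|^2dsd\tau=\int_\O\rho_0E_0\,dx .
\end{gather*}
Since $\int p^a\le|\O|^{1-a}(\int p)^a$, we obtain (\ref{bounds}). The data are not trivial, so $p(\cdot,1)\not\equiv0$ by (\ref{pJ}). As $\int p^a$ is nondecreasing, (\ref{low}) follows.

In case (C), let
\[
H(p)=\frac{p-\gamma\bar p^{\,1-a}p^a}{\gamma-1}+\bar p,\qquad \mathcal E=\frac12\rho|u|^2+H(p).
\]
We have $H(\bar p)=H'(\bar p)=0$ and $H''>0$. Thus $H\ge c|p-\bar p|^2$ on $[0,L]$, $H\ge cp$ on $(L,\infty)$, and $H\le C|p-\bar p|^2$ on $[0,\infty)$. The energy equation and (\ref{pa}) yield
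\[
\p_t\mathcal E+\div\big(\mathcal Eu+(p-\bar p)u-Su\big)=-\bar p^{\,1-a}p^{a-1}Q\one_{\{p>0\}} .
\]
By the assumptions in (C), $\mathcal E(\cdot,0)$ is integrable, and the flux is integrable on $\R^d\times(0,t)$. Testing with cut-off functions which increase to $1$, we get
\[
\int\mathcal E(x,t)\,dx+\bar p^{\,1-a}\int_0^t\D\,d\tau=\int\mathcal E(x,0)\,dx .
\]
This proves (\ref{bounds}).
\end{proof}

From (\ref{rho}) and (\ref{bounds}) we also obtain
\begin{equation}\label{mom}
\|\rho u\|_{L^1+L^2}\le C(1+t)^{a/2}.
\end{equation}
The convective term on a set $K\subseteq\O$ will be measured by
\[
\C_K(t)=\int_K\rho|u|\,\Lambda(|\g u|)\,dx,\qquad\text{where}\quad \Lambda f(x)=\int_{|x-z|<1}\frac{f(z)}{|x-z|^{d-1}}\,dz .
\]
Let $N(t)=1+\|p\one_{\{p>L\}}\|_{L^{d/2}}$. By (\ref{bounds}), $N$ is bounded when $d=2$.

\begin{lemma}\label{conv}
For $t>0$,
\begin{equation}\label{grad}
\|\g u\|_{L^q+L^2}\le C\D^{1/2},
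\end{equation}
\begin{equation}\label{CK}
\C_\O\le C\big((1+t)^aN\D\big)^{1/2}.
\end{equation}
For an axisymmetric solution of (B) with $d=3$, and a compact set $K\subset\O$ disjoint from the axis,
\begin{equation}\label{axi}
\C_K\le C(K)\big((1+t)^a\D\big)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $n\in\{2,d\}$, and define $r\in(1,2)$ by $\frac1r=\frac12+\frac{1-a}n$. Lemma \ref{path} and H\"older's inequality give
\[
\|Du\,\one_{\{p\le L\}}\|_{L^2}\le C\D^{1/2},\qquad
\|Du\,\one_{\{p>L\}}\|_{L^r}\le C\D^{1/2}\|p\one_{\{p>L\}}\|_{L^{n/2}}^{(1-a)/2}.
\]
It follows that
\begin{equation}\label{korn}
\|\g u\|_{L^r+L^2}\le C\D^{1/2}\big(1+\|p\one_{\{p>L\}}\|_{L^{n/2}}\big)^{(1-a)/2}.
\end{equation}
In cases (P) and (C), this is because $\g u=\g\Delta^{-1}(2\div Du-\g\operatorname{tr}Du)$. In case (B), we start from Korn's inequality $\|u\|_{W^{1,r}(\O)}\le C(\|Du\|_{L^r(\O)}+\|u\|_{L^r(\O)})$, see \cite{DRS}. By the usual compactness argument, the last term can be replaced by $\|u\|_{L^2(\p\O)}$. It can be omitted if $u\cdot n=0$ and no non-zero rigid field is tangent to $\p\O$. This gives (\ref{korn}) for each boundary condition in (B). The choice $n=2$ proves (\ref{grad}).

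Now take $n=d$ and $\frac1s=\frac1r-\frac1d=\frac12-\frac ad>0$. The operator $\Lambda$ maps $L^r$ to $L^s$ by the Hardy-Littlewood-Sobolev inequality. By Young's inequality, it also maps $L^r$ to $L^2$, and $L^2$ to $L^2\cap L^s$. Hence
\[
\|\Lambda(|\g u|)\|_{L^2}+\|\Lambda(|\g u|)\|_{L^s}\le CN^{(1-a)/2}\D^{1/2}.
\]
Since $\|p^{a/2}\one_{\{p>L\}}\|_{L^{d/a}}\le N^{a/2}$ and $\frac ad+\frac1s=\frac12$, (\ref{rho}) yields
\[
\|\sqrt\rho\,\Lambda(|\g u|)\|_{L^2(\O)}\le C\big((1+t)^aN\D\big)^{1/2}.
\]
Together with $\|\sqrt\rho\,u\|_{L^2}\le C$, this proves (\ref{CK}).

For (\ref{axi}), we may take $K$ axisymmetric. Let $K'\subset\O$ be a compact axisymmetric neighbourhood of $K$ disjoint from the axis. For $x\in K$, the points $z\notin K'$ contribute at most $C\|\g u\|_{L^1}$ to $\Lambda(|\g u|)(x)$. For $z\in K'$ we have $|x-z|^2\ge|x'-z'|^2+c\vartheta^2$. Here $x',z'$ are the meridian coordinates and $\vartheta\in[-\pi,\pi]$ is the difference of the angles. Hence $\int|x-z|^{-2}d\vartheta\le C|x'-z'|^{-1}$. Since $|\g u|$ is independent of the angle, the two-dimensional Hardy-Littlewood-Sobolev inequality and (\ref{grad}) give
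\[
\|\Lambda(|\g u|)\|_{L^{2/(1-a)}(K)}\le C\D^{1/2}.
\]
We conclude by H\"older's inequality, because $\|\sqrt\rho\|_{L^{2/a}}\le C(1+t)^{a/2}$.
\end{proof}

We next construct the change of coordinates. The following lemma concerns an arbitrary vector field, and its constants depend only on $d$ and $q$. The set $W$ in the proof is the one used in \cite{CD}. We have no a priori bound on the Jacobian of the flow, and a stopping time takes its place.

\begin{lemma}[Key lemma]\label{flow}
There is $\delta_0>0$ with the following property. Let $I=[t_1,t_2]$, and let $u$ and $\g u$ be bounded and continuous on $\R^d\times I$. Assume that $\|\g u(t)\|_{L^q+L^2}\le g(t)$ and $\int_Ig\,dt\le\delta^2$, where $0<\delta\le\delta_0$. Let $\tilde X$ be the flow of $u$ with $\tilde X(\xi,t_1)=\xi$. Then there are a closed set $W$ and a Lipschitz map $Y:\R^d\times I\to\R^d$, with $Y(\xi,t_1)=\xi$, such that
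\begin{itemize}
\item[(a)] $|W^c|\le C\delta$, and $Y=\tilde X$ on $W\times I$;
\item[(b)] $\xi\mapsto Y(\xi,t)-\xi$ has Lipschitz constant at most $C\delta\le\frac12$;
\item[(c)] $|\p_tY-u(Y,t)|\le C\Lambda(|\g u(\cdot,t)|)(Y)$.
\end{itemize}
The same holds in the periodic setting, with $W$ and $Y(\xi,t)-\xi$ periodic. If $u=0$ on $B_2(\xi_0)\times I$, then $Y(\xi_0,t)=\xi_0$.
\end{lemma}

\begin{proof}
For $r>0$ let $u^r(x)$ be the mean of $u$ over $B_r(x)$, and let $u^0=u$. For $r\ge0$ put
\[
G(x,r)=\sup_{s>r}\frac1{|B_s|}\int_{B_s(x)}|\g u|\,dz .
\]
The dependence on $t$ is not shown. We claim that
\begin{align}
&G(x,r)\le3^dG(x',0)\qquad\text{if }|x-x'|\le2r,\label{G1}\\
&|u^r(x)-u(x)|\le C\Lambda(|\g u|)(x)\qquad\text{if }r\le1,\label{G2}\\
&|u^r(x)-u^{r'}(x')|\le C\big(|x-x'|+|r-r'|\big)\big(G(x,r)+G(x',r')\big).\label{G3}
\end{align}
The first follows from $B_s(x)\subset B_{3s}(x')$ for $s>r$. For the others, note that $|\p_su^s(x)|$ and $|\g u^s(x)|$ are bounded by the mean of $|\g u|$ over $B_s(x)$. Integration over $0<s<r$ gives (\ref{G2}). To get (\ref{G3}), let $s=\max(r,r')+|x-x'|$ and integrate along the segments
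\[
(x,r)\to(x,s)\to(x',s)\to(x',r').
\]
On the middle segment, all the balls lie in $B_{2s}(x)$.

\emph{Step 1. The set $W$.} Define
\[
W=\Big\{\xi:\ \int_IG(\tilde X(\xi,t),0)\,dt\le\delta\Big\}.
\]
It is closed, by Fatou's lemma and the lower semicontinuity of $G(\cdot,0)$. For $\xi\notin W$, let $\tau(\xi)$ be the first time at which $\int_{t_1}^\tau G(\tilde X(\xi,t),0)dt=\delta$. Since $|\g u|\le G(\cdot,0)$, the Jacobian of $\tilde X$ at $\xi$ lies in $[\frac12,2]$ for $t\le\tau(\xi)$, if $\delta_0$ is small.

Let $A\subset W^c$ be measurable with $|A|\le1$, and put $A_t=\tilde X(A\cap\{\tau\ge t\},t)$. Then $|A_t|\le2|A|$. By the maximal theorem and H\"older's inequality,
\[
\delta|A|\le2\int_I\int_{A_t}G(x,0)\,dxdt\le C\delta^2\big(|A|^{1-1/q}+|A|^{1/2}\big)\le C\delta^2|A|^{1-1/q}.
\]
So $|A|\le C\delta^q\le C\delta$. For small $\delta_0$ this bound is less than $1$, and we conclude that $|W^c|\le C\delta$. In particular
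\[
r(\xi):=\dist(\xi,W)\le C\delta^{1/d}\le1 .
\]

\emph{Step 2. The map $Y$.} Define $Y$ by
\[
\p_tY(\xi,t)=u^{r(\xi)}(Y(\xi,t),t),\qquad Y(\xi,t_1)=\xi .
\]
The function $u^r(x)$ is bounded and Lipschitz in $(x,r)$, so $Y$ is well defined and Lipschitz. Now (a) and the last two assertions of the lemma are clear, and (c) follows from (\ref{G2}).

To prove (b), take $\xi\notin W$ and $\alpha\in W$ with $|\xi-\alpha|=r(\xi)=:r$. Let $z(t)=Y(\xi,t)-\tilde X(\alpha,t)$. As long as $|z|\le2r$, (\ref{G1}) and (\ref{G3}) give $|z'|\le CrG(\tilde X(\alpha,t),0)$, and hence $|z|\le r+C\delta r<2r$. Thus $|z|\le2r$ on all of $I$. By (\ref{G1}),
\begin{equation}\label{GY}
\int_IG(Y(\xi,t),r(\xi))\,dt\le3^d\delta .
\end{equation}
This also holds for $\xi\in W$, by the definition of $W$.

Finally, for any $\xi,\xi'$, let $w(t)=Y(\xi,t)-Y(\xi',t)-(\xi-\xi')$. Since $|r(\xi)-r(\xi')|\le|\xi-\xi'|$, (\ref{G3}) gives
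\[
|w'|\le C\big(|w|+2|\xi-\xi'|\big)\big(G(Y(\xi,t),r(\xi))+G(Y(\xi',t),r(\xi'))\big).
\]
As $w(t_1)=0$, Gronwall's inequality and (\ref{GY}) yield $|w|\le C\delta|\xi-\xi'|$.
\end{proof}

The time-averaged momentum equation will be handled by the following stationary estimate.

\begin{lemma}\label{static}
Let $\eta\in C_c^\infty(B_h)$ be radial and nonnegative, with $\int\eta=1$. Let $U\subseteq\R^d$ be open, and let $U_h=\{x:\overline{B_h(x)}\subset U\}$. Suppose that $P,R,b$ are locally bounded and
\[
\g P+\div R+b=0\quad\text{in }U,\qquad \|R\|_{(L^1+L^2)(U)}+\|b\|_{(L^1+L^2)(U)}\le\epsilon .
\]
Then $|\g(\eta*P)|\le C(\eta)\epsilon$ in $U_h$ and, for all $s>0$,
\begin{equation}\label{weak}
\big|\{x\in U_h:\ |P-\eta*P|\ge s\}\big|\le C(\eta)\Big(\frac\epsilon s+\frac{\epsilon^2}{s^2}\Big).
\end{equation}
\end{lemma}

\begin{proof}
The first assertion follows by convolving the equation with $\eta$. Let $\Phi$ be the fundamental solution of $\Delta$, and put
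\begin{equation}\label{k}
k=\g\Phi-\g(\eta*\Phi).
\end{equation}
By the mean value property, $k$ is supported in $\overline{B_h}$, and so $k\in L^1$. Extend $R$ and $b$ by zero. In $U_h$ we have
\[
P-\eta*P=k_i*\p_iP=-\p_jk_i*R_{ij}-k_i*b_i .
\]
The operator $f\mapsto\p_jk_i*f=\p_i\p_j\Delta^{-1}(f-\eta*f)$ is bounded on $L^2$ and of weak type $(1,1)$. Convolution with $k$ is bounded on $L^1$ and $L^2$. This proves (\ref{weak}).
\end{proof}

We can now show that a vacuum of positive measure survives only if the convective term does not decay.

\begin{lemma}\label{persist}
Assume that $|Z_0|>0$. In cases (P) and (C), let $K=\O$. Then
\begin{equation}\label{liminf}
\liminf_{T\to\infty}\frac1T\int_T^{2T}\C_K\,dt>0 .
\end{equation}
In case (B), let $\O_*\subseteq\O$ be any connected open set of full measure. Then (\ref{liminf}) holds for some compact set $K\subset\O_*$.
\end{lemma}

\begin{proof}
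In cases (P) and (C), put $U=\R^d$. In case (B), we choose open sets
\[
\omega_0\subset\subset\omega_1\subset\subset\omega_2\subset\subset U\subset\subset\O_*,
\]
with $\omega_2$ smooth and connected, and a compact neighbourhood $K\subset\O_*$ of $\overline U$. We take $|\O\setminus\omega_0|$ so small that
\begin{equation}\label{omega}
|Z_t\cap\omega_0|\ge\frac12|Z_0|,\qquad\int_{\omega_0}p\,dx\ge c\qquad\text{for all }t\ge1 .
\end{equation}
This is possible by (\ref{low}) and H\"older's inequality, because $\int_{\O\setminus\omega_0}p^adx\le C|\O\setminus\omega_0|^{1-a}$.

Suppose that the averages in (\ref{liminf}) tend to zero along a sequence $T\to\infty$. All limits below are taken along this sequence.

\emph{Step 1. Choice of a time interval.} Divide $[T,2T]$ into $\lceil T^{1/2}\rceil$ equal intervals $I$. The arithmetic mean, over these intervals, of
\begin{equation}\label{small}
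\int_I\D^{1/2}dt+\frac1{|I|}\int_I\C_K\,dt
\end{equation}
is at most $(\int_T^{2T}\D\,dt)^{1/2}+T^{-1}\int_T^{2T}\C_K\,dt$. This tends to zero. So we can choose $I=[t_1,t_2]$ such that (\ref{small}) tends to zero. By (\ref{grad}), Lemma \ref{flow} applies on $I$ with $\delta\to0$. Let $W$ and $Y$ be given by that lemma.

Each $Y(\cdot,t)$ is a bi-Lipschitz homeomorphism of $\R^d$, and
\[
|\cof\g Y-\Id|+|\det\g Y-1|\le C\delta .
\]
In case (B), $Y(\cdot,t)$ fixes a point at a fixed distance from $\O$. So $Y(\cdot,t)$ and its inverse move the points of $\O$ by at most $C\delta$. For large $T$ we therefore have $Y(U,t)\subset K$ and $\omega_0\subset Y(\omega_1,t)$.

\emph{Step 2. The averaged momentum equation.} Let $\psi\in C_c^\infty(U;\R^d)$. Define $\varphi$ and $v$ by
\[
\varphi(Y(\xi,t),t)=\psi(\xi),\qquad v(Y(\xi,t),t)=\p_tY(\xi,t).
\]
Then $\varphi$ is Lipschitz and compactly supported, and $\p_t\varphi+v\cdot\g\varphi=0$ almost everywhere. Testing the momentum equation with $\varphi$ gives
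\[
\Big[\int\rho u\cdot\varphi\,dx\Big]_{t_1}^{t_2}=\int_I\int\big(\rho u\otimes(u-v)+(p-\bar p)\Id-S\big):\g\varphi\,dxdt .
\]
We substitute $x=Y(\xi,t)$ and divide by $|I|$. The result is $\g P+\div R+b=0$ in $U$, where
\begin{align*}
P&=\frac1{|I|}\int_I(p-\bar p)(Y,t)\,dt,\qquad b=\frac1{|I|}\Big[(\rho u)(Y,t)\det\g Y\Big]_{t_1}^{t_2},\\
R&=\frac1{|I|}\int_I\Big((p-\bar p)(Y,t)\,(\cof\g Y-\Id)+\big(\rho u\otimes(u-v)-S\big)(Y,t)\cof\g Y\Big)dt .
\end{align*}
By Lemma \ref{flow}(c), $|u-v|\le C\Lambda(|\g u|)$. Also $L^q\subset L^1+L^2$. Hence (\ref{bounds}), (\ref{mom}) and (\ref{grad}) give, on $U$,
\[
\|R\|_{L^1+L^2}+\|b\|_{L^1+L^2}\le C\delta+\frac C{|I|}\int_I\big(\C_K+\D^{1/2}\big)dt+CT^{(a-1)/2}\longrightarrow0 .
\]
By Lemma \ref{static}, for every fixed $\eta$,
\begin{equation}\label{meas}
P-\eta*P\to0\ \text{ in measure},\qquad\g(\eta*P)\to0\ \text{ uniformly}\qquad\text{on }U_h .
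\end{equation}
In case (P), the lemma is applied in a large fixed ball, and (\ref{meas}) is meant on one period.

For $\xi\in Z_{t_1}\cap W$, the curve $Y(\xi,\cdot)$ is a particle path in the vacuum. Thus
\begin{equation}\label{vac}
P=-\bar p\qquad\text{on }Z_{t_1}\cap W\cap U .
\end{equation}

\emph{Step 3. The contradiction.} In case (C), $\|P\|_{L^1+L^2}\le C$. We fix $\eta$, with $h$ large, such that $\|\eta\|_{L^\infty}+\|\eta\|_{L^2}$ is small enough to ensure $|\eta*P|\le\bar p/2$. In case (P), we fix $\eta$ positive on a closed unit cube. Since $P\ge0$, (\ref{low}) gives $\eta*P\ge c\int_{\T^d}P\,d\xi\ge c$. In both cases, (\ref{vac}) shows that $|P-\eta*P|\ge c$ on a set of measure at least $|Z_0|-C\delta$. This contradicts (\ref{meas}).

In case (B), we fix $h$ smaller than $\dist(\omega_1,\p\omega_2)$ and $\dist(\omega_2,\p U)$. Since $P\ge0$ and $\omega_0\subset Y(\omega_1,t)$, (\ref{omega}) gives
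\[
\int_{\omega_2}\eta*P\,d\xi\ge\int_{\omega_1}P\,d\xi\ge c .
\]
The oscillation of $\eta*P$ on $\omega_2$ tends to zero by (\ref{meas}). So $\eta*P\ge c$ on $\omega_2$ for large $T$. But $P=0$ on $Z_{t_1}\cap W\cap\omega_0$, a set of measure at least $\frac12|Z_0|-C\delta$. This again contradicts (\ref{meas}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Theorem \ref{main2}]
Suppose that a global classical solution exists. Lemma \ref{persist}, (\ref{CK}) and the Cauchy-Schwarz inequality show that, for all large $T$,
\[
c\le T^{a-2}\int_T^{2T}N\,dt\ \int_T^{2T}\D\,dt .
\]
The last factor tends to zero by (\ref{bounds}). Therefore
\[
\lim_{T\to\infty}\ T^{a-2}\int_0^TN\,dt=\infty .
\]
As $a<1$, this proves Theorem \ref{main2}(i). For $d=2$ it is impossible, since $N$ is bounded. This proves Theorem \ref{main}.

For Theorem \ref{main2}(ii), let $\O_*$ be $\O$ with the axis removed. It is open, connected and of full measure. For every compact $K\subset\O_*$, (\ref{axi}) gives
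\[
\frac1T\int_T^{2T}\C_K\,dt\le C(K)\,T^{(a-1)/2}\longrightarrow0,
\]
contrary to Lemma \ref{persist}.
\end{proof}

\section{Proof of Theorem \ref{main3} and Theorem \ref{main4}}\label{proof2}

Theorem \ref{main3} is proved by the second moment argument of \cite{X,XY}, with two changes. A thin vacuum need not move rigidly, but it cannot stretch. The viscous term no longer vanishes, but it is the derivative of a bounded quantity.

\begin{proof}[Proof of Theorem \ref{main3}]
Choose a path as in the hypothesis for each pair of points of $\p V$. Let $\Sigma$ be the closure of their union. It is compact. Let $[0,T_1)\subseteq[0,T)$ be the largest interval on which all particle paths from $\overline V\cup\Sigma$ exist. We work on this interval and write $V_t=X(V,t)$.

By (\ref{pJ}), $Du=0$ along particle paths starting in $Z_0$. Since $\p_t\g X=\g u\,\g X$, the matrix $\g X$ is orthogonal at these points. So the chosen paths keep their length. It follows that
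\[
\operatorname{diam}V_t=\operatorname{diam}\p V_t\le\ell,\qquad|V_t|\le|B_\ell|,\qquad\operatorname{diam}X(\overline V\cup\Sigma,t)\le3\ell .
\]

If a $C^1$ vector field $F$ vanishes on $\p V_t$, then $\int_{V_t}\div F\,dx=0$. Indeed, $F\one_{V_t}$ is Lipschitz with compact support, and its divergence is $\one_{V_t}\div F$ almost everywhere. Now $S-p\Id=0$ on $\p V_t$, and
\[
\rho\dot u=\div(S-p\Id),\qquad\rho\dot E=\div\big((S-p\Id)u\big).
\]
Hence the mass, momentum and energy of $V_t$ are conserved. Its centre of mass $x_c(t)$ moves with the constant velocity $\bar u$, and its energy in that frame equals $e_V$. The point $x_c(t)$ lies in the convex hull of $\overline{V_t}$. So $X(\overline V\cup\Sigma,t)$ stays bounded on bounded time intervals, and $T_1=T$.

Let $M(t)=\int_{V_t}\rho|x-x_c|^2dx$. Then $0\le M\le m\ell^2$. Since $\operatorname{tr}S=d\beta\div u$,
\begin{align*}
\frac12M''&=\int_{V_t}\big(\rho|u-\bar u|^2+d\,p\big)dx-d\beta\int_{V_t}\div u\,dx\\
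&\ge\min(2,d(\gamma-1))\,e_V-d\beta\frac d{dt}|V_t| .
\end{align*}
We integrate twice, using $|V_t|\le|B_\ell|$ and $M'(0)=2\int_V\rho_0(u_0-\bar u)\cdot x\,dx$. Letting $t\to T$ gives $T<\infty$ and (\ref{life}).
\end{proof}

For Theorem \ref{main4}, we show that the arc moves rigidly, and then use a test function which jumps across it.

\begin{proof}[Proof of Theorem \ref{main4}]
Suppose that the solution is global. We may assume that $\Gamma\subset B_1$ is compact, and that the origin lies on $\Gamma$ and is not an endpoint. Write $\Gamma_t=X(\Gamma,t)$ and $y(t)=X(0,t)$.

The energy equation reads $Q=\rho(\dot e+(\gamma-1)e\div u)$, and the bracket is locally bounded. The order of vanishing of $\rho$ is preserved by the flow. Hence $Du(x,t)=o(|x-x_0|)$ at each $x_0\in\Gamma_t$, so $\g Du=0$ on $\Gamma_t$. The identity
\[
\p_j\p_ku_i=\p_j(Du)_{ik}+\p_k(Du)_{ij}-\p_i(Du)_{jk}
\]
gives $\g^2u=0$ on $\Gamma_t$. Integrating twice along the arc, we find an antisymmetric matrix $A(t)$ such that
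\[
u=v:=y'(t)+A(t)(x-y(t))\qquad\text{on }\Gamma_t .
\]
Thus $\Gamma_t=y(t)+O(t)\Gamma$, where $O(t)$ is the rotation defined by $O'=AO$, $O(0)=\Id$.

As in Step 3 of the proof of Lemma \ref{persist}, fix $\eta$, with $h>2$, such that $\eta*p\ge c$ everywhere for $t\ge1$. A small disc $B'$ about the origin is cut by $\Gamma$ into two simply connected pieces. On each piece, $\g\Phi=\frac1{2\pi}(\p_2\vartheta,-\p_1\vartheta)$ for a bounded smooth branch $\vartheta$ of the polar angle. Let $\chi$ be smooth, equal to $0$ near the origin and to $1$ near $\p B'$. In formula (\ref{k}), replace the term $\g\Phi$ on each piece by $\frac1{2\pi}(\p_2(\chi\vartheta),-\p_1(\chi\vartheta))$. This defines a vector field $\psi$ supported in $\overline{B_h}$. Off $\Gamma$ it is smooth, $\psi$ and $\g\psi$ are bounded, and $\div\psi=-\eta$.

Test the momentum equation with $\varphi=O\psi(O^t(x-y))$. The jump of $\varphi$ contributes nothing, since $\rho$, $p$ and $S$ vanish on $\Gamma_t$. Off $\Gamma_t$ we have $\p_t\varphi+v\cdot\g\varphi=A\varphi$. Therefore
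\begin{equation}\label{arc}
(\eta*p)(y)+\frac d{dt}\int\rho u\cdot\varphi\,dx=\int\Big(\rho u\cdot\big(A\varphi+(u-v)\cdot\g\varphi\big)-S:\g\varphi\Big)dx .
\end{equation}

Let $B=B_h(y(t))$, and let $u_B$ be the mean of $u$ over $B$. The pairs $(B,\Gamma_t)$ are all congruent. So the trace and Poincar\'e inequalities give
\[
\|v-u_B\|_{L^1(\Gamma_t)}=\|u-u_B\|_{L^1(\Gamma_t)}\le C\|\g u\|_{L^q(B)}
\]
with $C$ independent of $t$. A non-zero rigid field in the plane has at most one zero, so $\|\cdot\|_{L^1(\Gamma)}$ is a norm on the space of rigid fields. With the Sobolev-Poincar\'e inequality and (\ref{grad}), this yields
\[
|A|+\|u-v\|_{L^{2/(1-a)}(B)}\le C\|\g u\|_{L^q(B)}\le C\D^{1/2}.
\]
Moreover $\|\sqrt\rho\,u\|_{L^2(B)}\le C$ and $\|\sqrt\rho\|_{L^{2/a}(B)}\le C(1+t)^{a/2}$. Hence the right side of (\ref{arc}) is at most $C(1+t)^{a/2}\D^{1/2}$. Integrating over $[1,T]$ and using (\ref{bounds}) and (\ref{mom}), we obtain
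\[
c(T-1)\le CT^{(1+a)/2}.
\]
This is false for large $T$.
\end{proof}

\begin{remark}
It is natural to ask whether a single vacuum point excludes non-trivial global classical solutions of (P), (B) and (C), in every dimension. We have not proved this. For $d=2$, it would require pointwise control of the stress at a particle, which Lemma \ref{ent} does not provide. For $d\ge3$ and flows without symmetry, even the case $|Z_0|>0$ is only reduced to excluding the concentration of pressure left open by Theorem \ref{main2}(i).
\end{remark}

\end{document}
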